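\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\PSL}{\mathrm{PSL}_2\mathbb{C}}
\newcommand{\PML}{\mathcal{PML}}
\newcommand{\ML}{\mathcal{ML}}
\newcommand{\teich}{\mathcal{T}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\Bb}{\partial^{B}}
\newcommand{\Rbb}{\partial^{RB}}

\begin{document}
\title[Short proofs for reduced Bers boundaries]{Short proofs of basepoint independence and rigidity for reduced Bers boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{30F40, 30F60, 57K20}
\keywords{Bers boundary, quasi-conformal conjugacy, mapping class group}

\begin{abstract}
The reduced Bers boundary of a Teichm\"uller space is its Bers boundary modulo quasi-conformal conjugacy.
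Ohshika proved Thurston's conjecture that this space does not depend on the basepoint, so that the mapping class group acts on it.
We deduce this theorem directly from the relative compactness of Bers slices and the compactness of normalised $K$-quasi-conformal maps.
We also give a short proof of his theorem that all homeomorphisms of this boundary come from extended mapping classes, and show that the twice-punctured torus has to be excluded from that statement.
\end{abstract}
\maketitle

\section{Introduction}
Bers \cite{Be} compactified Teichm\"uller space by fixing one of the two conformal structures of a quasi-Fuchsian group, letting the other vary, and adding the algebraic limits.
Kerckhoff and Thurston \cite{KT} found that the result depends on the fixed structure, called the basepoint, and that the action of the mapping class group need not extend to it continuously.
Thurston conjectured that the dependence disappears once quasi-conformally conjugate boundary groups are identified (see \cite{McM}).
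Ohshika \cite{Oh} named this quotient the reduced Bers boundary and proved the conjecture.

Ohshika's proof compares the geometric limits of two sequences of quasi-Fuchsian groups.
These limits can be infinitely generated, and he relies on an extension of Sullivan's rigidity theorem to them, taken from his work with Soma \cite{OS}.
He also uses the ending lamination theorem to match the points of the two boundaries.
In \S\ref{sec:basic} we prove the same theorem without these tools.
We embed Teichm\"uller space diagonally in the product of two Bers compactifications and take the closure.
The two coordinates of any point of this compact space are quasi-conformally conjugate, so the two reduced compactifications are one and the same quotient of it.
The normal family argument behind this is classical.
Arguments of its kind go back to Bers' extension of modular transformations to certain boundary points \cite{BeM} (see also \cite{KT} and \cite{It}), and Ohshika uses one for sequences lying in the boundary.
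Our contribution is to show that it suffices for the whole conjecture.

Ohshika's second theorem says that the reduced Bers boundary has no symmetries other than extended mapping classes.
Following the work of Papadopoulos \cite{Pa} on unmeasured foliations, he produces an automorphism of the curve complex and applies the theorem of Ivanov, Korkmaz and Luo.
He recognises curves by the heights of towers of non-separated points.
To pass from curves to all points, he builds open sets by means of model manifolds for geometric limits.
In \S\ref{sec:rigidity} we keep the reduction to the curve complex and his approximation of boundary points by multi-curves, but we work with closed sets.
Curves then appear as maximal closures of points, and ending laminations as limits of these closures.
This removes the towers, the geometric limits and the realisation theorems for ending laminations.
Like Ohshika, we use the ending lamination theorem and the continuity of length in this part.

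The rigidity theorem as stated in \cite[Theorem 4.1]{Oh} includes the twice-punctured torus, which is an exception in Luo's theorem.
In \S\ref{sec:torus} we show that both its existence and its uniqueness assertions fail for this surface.
We do not treat the multi-layered Thurston limits of \cite[\S5]{Oh}.
All references to statements in \cite{Oh} are to the arXiv version of March 2011.

\section{Preliminaries}
Only \S\ref{ss:bers} is needed for the proof of Thurston's conjecture.

\subsection{Bers compactifications}\label{ss:bers}
Let $S$ be an oriented surface of genus $g$ with $p$ punctures, with $\xi(S)=3g+p\geq 4$, and let $\teich(S)$ be its Teichm\"uller space.
We write $AH(S)$ for the space of conjugacy classes of discrete faithful representations $\pi_1(S)\to\PSL$ which are parabolic on peripheral loops.
It is metrisable, and each convergent sequence in it is represented by a convergent sequence of representations.
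Two of its points are {\sl quasi-conformally conjugate} if they have representatives $\rho,\rho'$ such that $\rho'(\gamma)=w\rho(\gamma)w^{-1}$ for all $\gamma\in\pi_1(S)$, where $w$ is a quasi-conformal homeomorphism of the Riemann sphere.

Simultaneous uniformisation gives a topological embedding $qf\colon\teich(S)\times\teich(S)\to AH(S)$.
Here $qf(m,n)$ is the quasi-Fuchsian group with lower conformal structure $m$ and upper conformal structure the mirror image of $n$.
Put $q_m(n)=qf(m,n)$, and let $B_m$ be the closure of the slice $q_m(\teich(S))$.
By Bers \cite{Be}, $B_m$ is compact, and the slice is open in it.
The {\sl Bers boundary} is $\Bb_m=B_m\setminus q_m(\teich(S))$.

We shall use the fact that the $K$-quasi-conformal homeomorphisms of the sphere fixing $0,1,\infty$ form a compact set for uniform convergence \cite{LV}.

\subsection{End invariants}
A {\sl curve} is an isotopy class of essential non-peripheral simple closed curves, and a {\sl multi-curve} is a non-empty set of disjoint curves.
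We denote by $\ML(S)$ the space of measured laminations, and by $\PML(S)$ its projectivisation, which is compact and in which curves are dense.
A {\sl minimal lamination} is a component of the support of a measured lamination.
It is {\sl irrational} if it is not a curve.

For $x\in AH(S)$, let $e(x)$ be the set of minimal laminations which cannot be realised in $x$, that is, the parabolic curves and ending laminations of $x$.
It is invariant under quasi-conformal conjugacy, and empty when $x$ is quasi-Fuchsian.

\begin{theorem}[Brock \cite{Br}]\label{length}
The translation length of weighted curves extends to a continuous function on $AH(S)\times\ML(S)$.
It vanishes at $(x,\mu)$ exactly when all components of $\mu$ belong to $e(x)$.
\end{theorem}

Suppose that $V$ is a component of the complement of a multi-curve which is parabolic in $x$.
Restriction to $\pi_1(V)$ gives a point $x|V$ of $AH(V)$.
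Since lengths are unchanged, $e(x|V)$ consists of the members of $e(x)$ lying in $V$.
(A curve is said to lie in $V$ only if it is not peripheral there.)

We recall the structure of a point $x\in\Bb_m$ (see \cite{Be,Ma,Bo}).
The set $e(x)$ is non-empty and finite, and its members are disjoint.
If $C$ is its set of curves, each irrational member fills a component of $S\setminus C$.
The region of discontinuity has an invariant component $\Omega^0$ which uniformises $m$.
The other components have quasi-Fuchsian stabilisers.
Their quotients form the {\sl upper conformal boundary}, which is identified with the union of the unfilled components of $S\setminus C$.

\begin{theorem}[Maskit \cite{Ma}, Abikoff \cite{Ab}]\label{regular}
Let $C$ be a multi-curve, and choose a marked conformal structure of finite type on each component of $S\setminus C$.
Then some $x\in\Bb_m$ with $e(x)=C$ has these structures on its upper conformal boundary.
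\end{theorem}

Combined with the Ahlfors--Bers deformation theory, the ending lamination theorem reads as follows.

\begin{theorem}[Brock--Canary--Minsky \cite{BCM}]\label{ELT}
Two points $x,y\in\Bb_m$ are quasi-conformally conjugate if and only if $e(x)=e(y)$.
\end{theorem}

\subsection{Automorphisms of curve complexes}
The extended mapping class group $\Gamma^*(S)$ consists of the isotopy classes of all diffeomorphisms of $S$.
For $\xi(S)>4$, the curve complex $\CC(S)$ has the multi-curves as its simplices.

\begin{theorem}[Ivanov \cite{Iv}, Korkmaz \cite{Ko}, Luo \cite{Lu}]\label{IKL}
If $\xi(S)>4$ and $S$ is not a twice-punctured torus, then $\Gamma^*(S)\to\mathrm{Aut}\,\CC(S)$ is surjective.
It is also injective unless $S$ is closed of genus $2$.
\end{theorem}

\section{Basepoint independence of the reduced Bers boundary}\label{sec:basic}

\begin{definition}
The {\sl reduced Bers compactification} $R_m$ is the quotient space of $B_m$ obtained by identifying those points of $\Bb_m$ which are quasi-conformally conjugate.
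No points of the slice are identified, and we regard $\teich(S)$ as a subset of $R_m$.
Let $\pi_m\colon B_m\to R_m$ be the projection.
The {\sl reduced Bers boundary} is $\Rbb_m=\pi_m(\Bb_m)$.
\end{definition}

As $\Bb_m$ is closed and saturated, the subspace topology of $\Rbb_m$ is also its topology as a quotient of $\Bb_m$.
The following two statements are Theorem 3.7 and Corollary 3.8 of \cite{Oh}.

\begin{theorem}\label{basepoint}
For any $m_1,m_2\in\teich(S)$, the identity of $\teich(S)$ extends to a homeomorphism $h\colon R_{m_1}\to R_{m_2}$.
It maps $\Rbb_{m_1}$ onto $\Rbb_{m_2}$, sending the class of $x$ to the class of the points of $\Bb_{m_2}$ quasi-conformally conjugate to $x$.
\end{theorem}

\begin{corollary}\label{action}
The action of $\Gamma^*(S)$ on $\teich(S)$ extends to an action on $R_m$ by homeomorphisms.
\end{corollary}

We need one lemma.
For the theorem, a constant sequence $\{m_i\}$ would be enough; the general case is used in \S\ref{sec:rigidity}.

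\begin{lemma}\label{bounded}
Let $\{m_i\}$ lie in a compact subset of $\teich(S)$, and let $m$ and $n_i$ be arbitrary points of $\teich(S)$.
If $qf(m,n_i)\to x$ and $qf(m_i,n_i)\to y$ in $AH(S)$, then $x$ and $y$ are quasi-conformally conjugate.
\end{lemma}

\begin{proof}
Choose representatives $\rho_i$ of $qf(m,n_i)$ converging to a representative $\rho$ of $x$.
There are $K$-quasi-conformal maps $m\to m_i$ respecting the markings, with $K$ independent of $i$.
Lift the Beltrami coefficient of the $i$-th map to the lower component of the region of discontinuity of $\rho_i$, and extend it by zero.
The solution $w_i$ of the Beltrami equation fixing $0,1,\infty$ is $K$-quasi-conformal, and $w_i\rho_iw_i^{-1}$ represents $qf(m_i,n_i)$.
Along a subsequence, $w_i$ converges uniformly to a quasi-conformal homeomorphism $w$.
Then $w_i\rho_iw_i^{-1}\to w\rho w^{-1}$, so $w\rho w^{-1}$ represents $y$.
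\end{proof}

\begin{proof}[Proof of Theorem \ref{basepoint}]
Let $Z$ be the closure in $B_{m_1}\times B_{m_2}$ of
\[
\Delta=\{(q_{m_1}(n),q_{m_2}(n))\mid n\in\teich(S)\}.
\]
Since $Z$ is compact and $B_{m_j}$ is Hausdorff, the projection $p_j\colon Z\to B_{m_j}$ is a closed map.
Its image contains the slice, so it is onto.
Hence $p_j$ is a quotient map, and so is $P_j=\pi_{m_j}\circ p_j\colon Z\to R_{m_j}$.

We claim that $P_1$ and $P_2$ have the same fibres.
As $q_{m_1}$ and $q_{m_2}$ are embeddings, a point of $Z$ with one coordinate in a slice belongs to $\Delta$.
Thus each point of $\Delta$ is a whole fibre of both maps, and $Z\setminus\Delta\subset\Bb_{m_1}\times\Bb_{m_2}$.
Now let $(x_1,x_2)$ and $(y_1,y_2)$ lie in $Z\setminus\Delta$.
By Lemma \ref{bounded}, $x_1$ is quasi-conformally conjugate to $x_2$, and $y_1$ to $y_2$.
So $x_1$ is quasi-conformally conjugate to $y_1$ if and only if $x_2$ is to $y_2$.
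This proves the claim.

Two quotient maps with the same fibres differ by a homeomorphism, so there is a homeomorphism $h$ with $h\circ P_1=P_2$.
Evaluating this equation on $\Delta$ and on $Z\setminus\Delta$ gives the stated properties.
\end{proof}

\begin{proof}[Proof of Corollary \ref{action}]
Let $g\in\Gamma^*(S)$ act on $AH(S)$ by changing the marking, followed by complex conjugation if $g$ reverses orientation.
This action preserves quasi-conformal conjugacy and takes $qf(m,n)$ to $qf(gm,gn)$.
So $g$ induces a homeomorphism $R_m\to R_{gm}$, which we compose with the homeomorphism $R_{gm}\to R_m$ of Theorem \ref{basepoint}.
The composite is $g$ on $\teich(S)$, and sends the class of $x\in\Bb_m$ to the class of the points of $\Bb_m$ quasi-conformally conjugate to $gx$.
This description shows that the composites form an action.
\end{proof}

\section{Rigidity of the reduced Bers boundary}\label{sec:rigidity}
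We now fix the basepoint $m$ and drop it from $\Bb_m$, $\Rbb_m$ and $\pi_m$.

\begin{theorem}\label{rigidity}
Suppose that $\xi(S)>4$ and that $S$ is not a twice-punctured torus.
Then every homeomorphism of $\Rbb$ is induced by an element of $\Gamma^*(S)$.
This element is unique unless $S$ is closed of genus $2$.
\end{theorem}

By Theorem \ref{ELT}, each $a\in\Rbb$ has a well-defined invariant $e(a)$, which determines $a$.
For a multi-curve $C$, let $\iota(C)$ be the point with invariant $C$, given by Theorem \ref{regular}.
For a minimal lamination $\lambda$, put
\[
F_\lambda=\{a\in\Rbb\mid\lambda\in e(a)\}.
\]
The description of the action in the proof of Corollary \ref{action} gives $gF_\lambda=F_{g\lambda}$ for $g\in\Gamma^*(S)$.
Our aim is to recover the sets $F_\lambda$ from the topology of $\Rbb$.

\begin{lemma}\label{closed}
Let $L\subset\PML(S)$ be compact.
The set $F(L)$ of those $a\in\Rbb$ for which $e(a)$ contains all components of some element of $L$ is closed.
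In particular, every $F_\lambda$ is closed.
\end{lemma}

\begin{proof}
By Theorem \ref{length}, the pairs $(x,[\mu])\in\Bb\times L$ such that $\mu$ has length zero in $x$ form a compact set.
Its projection to $\Bb$ is $\pi^{-1}(F(L))$.
\end{proof}

The next lemma plays the role which a lemma of Abikoff \cite{Ab} has in \cite{Oh}.
We derive it from Lemma \ref{bounded}.

\begin{lemma}\label{restriction}
Let $x_i\to x$ in $\Bb$.
Suppose that a subsurface $V$ with $\xi(V)\geq4$ is a component of the upper conformal boundary of every $x_i$, with conformal structure $n_i\in\teich(V)$.
If $\{n_i\}$ converges to $y$ in a Bers compactification of $\teich(V)$, then the members of $e(x)$ lying in $V$ are exactly those of $e(y)$.
\end{lemma}

\begin{proof}
The restriction $x_i|V$ is quasi-Fuchsian, of the form $qf(m_i,n_i)$ with $m_i\in\teich(V)$.
The lower component of its region of discontinuity contains the invariant component $\Omega^0$ of $x_i$.
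By the Schwarz lemma, the hyperbolic length on $m_i$ of each curve in $V$ is at most its length on $m$.
Applied to a finite family of curves filling $V$, this confines $\{m_i\}$ to a compact subset of $\teich(V)$.
Since $x_i|V\to x|V$, Lemma \ref{bounded} for the surface $V$ shows that $x|V$ is quasi-conformally conjugate to $y$.
Hence $e(x|V)=e(y)$.
\end{proof}

We apply this to two approximations, which correspond to parts of Lemmas 4.5 and 4.11 of \cite{Oh}.
If $\lambda$ is an irrational minimal lamination filling $V$, we say that curves $c_i$ {\sl approximate} $\lambda$ when they lie in $V$ and converge in $\PML(S)$ to a point with support $\lambda$.
Such curves exist because curves are dense in $\PML(V)$.

\begin{lemma}\label{approximation}
\begin{enumerate}
\item If $C\subset C'$ are multi-curves, then $\iota(C')$ is in the closure of $\{\iota(C)\}$.
\item Let $a\in\Rbb$ have the set of parabolic curves $C$, possibly empty, and the ending laminations $\lambda_1,\dots,\lambda_k$.
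Let $\{c_i^j\}_i$ approximate $\lambda_j$, and put $C_i=C\cup\{c_i^1,\dots,c_i^k\}$.
Then a subsequence of $\{\iota(C_i)\}$ converges to $a$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $V$ run over the components of $S\setminus C$ other than pairs of pants.
Choose $y_V$ in a Bers compactification of $\teich(V)$ such that $e(y_V)$ is the set of curves of $C'$ lying in $V$.
If there are no such curves, any point of the slice will do; otherwise apply Theorem \ref{regular} to $V$.
Take $n_i^V\in\teich(V)$ converging to $y_V$.
Theorem \ref{regular} gives $x_i\in\Bb$ with $e(x_i)=C$ and upper structures $n_i^V$.
Let $x$ be the limit of a subsequence.
Then $C\subset e(x)$, and every other member of $e(x)$ is disjoint from $C$, so it lies in some $V$.
By Lemma \ref{restriction}, $e(x)=C'$.
Thus $\pi(x)=\iota(C')$ is a limit of the constant sequence $\pi(x_i)=\iota(C)$.

(2) Choose $x_i\in\Bb$ with $e(x_i)=C_i$, using the same conformal structure for all $i$ on each component of $S\setminus C$ not filled by any $\lambda_j$.
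Let $x$ be the limit of a subsequence.
By Theorem \ref{length}, $e(x)$ contains $C$ and every $\lambda_j$.
Any further member of $e(x)$ would be disjoint from these, and so would lie in an unfilled component.
Lemma \ref{restriction}, with $\{n_i\}$ constant and $y$ quasi-Fuchsian, rules this out.
Hence $e(x)=e(a)$, that is, $\pi(x)=a$.
\end{proof}

\begin{proposition}\label{closures}
\begin{enumerate}
\item For a curve $c$, the set $F_c$ is the closure of $\{\iota(c)\}$.
\item If $\{c_i\}$ approximates an irrational minimal lamination $\lambda$, then
\[
F_\lambda=\bigcap_{N}\overline{\bigcup_{i\geq N}F_{c_i}}.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The set $F_c$ is closed and contains $\iota(c)$.
Conversely, by Lemma \ref{approximation}(2), each $a\in F_c$ is a limit of points $\iota(C_i)$ with $c\in C_i$.
These points lie in the closure of $\{\iota(c)\}$ by Lemma \ref{approximation}(1).

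(2) For $a\in F_\lambda$, apply Lemma \ref{approximation}(2) with $\lambda_1=\lambda$ and $c_i^1=c_i$.
As $\iota(C_i)\in F_{c_i}$, the point $a$ belongs to the right-hand side.
Conversely, the set $F_\lambda\cup\bigcup_{i\geq N}F_{c_i}$ is closed by Lemma \ref{closed}, since a convergent sequence together with its limit is compact.
So if $a\notin F_\lambda$ belonged to the right-hand side, we would have $c_i\in e(a)$ for infinitely many $i$.
This is impossible, because $e(a)$ is finite and $\{c_i\}$ has no constant subsequence.
\end{proof}

\begin{proposition}\label{injective}
Suppose that $\xi(S)>4$.
For each homeomorphism $f$ of $\Rbb$ there is an automorphism $f'$ of $\CC(S)$ such that $f(F_c)=F_{f'(c)}$ for all curves $c$.
If $f'$ is the identity, then so is $f$.
\end{proposition}

\begin{proof}
Consider the closures of the non-closed points of $\Rbb$, ordered by inclusion.
We claim that the maximal ones are exactly the sets $F_c$.
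Each $F_c$ is the closure of $\iota(c)$.
This point is not closed, since $F_c$ also contains $\iota(\{c,d\})$ for any curve $d$ disjoint from $c$.
If $e(a)$ contains no curve, it consists of one lamination $\lambda$ filling $S$, and then $\{a\}=F_\lambda$ is closed.
So the closure of every non-closed point is contained in some $F_c$.
Finally, $F_c\subset F_d$ implies $\iota(c)\in F_d$, hence $c=d$.
The claim follows.

Therefore $f$ permutes the sets $F_c$.
A finite family of distinct sets $F_c$ has a common point exactly when the corresponding curves form a multi-curve.
So this permutation defines an automorphism $f'$ of $\CC(S)$.

If $f'$ is the identity, Proposition \ref{closures}(2) shows that $f(F_\lambda)=F_\lambda$ for every minimal lamination $\lambda$.
This means that $e(f(a))=e(a)$, and hence $f(a)=a$, for every $a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rigidity}]
Given $f$, Theorem \ref{IKL} provides $g\in\Gamma^*(S)$ inducing $f'$.
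Then $g^{-1}f$ preserves every $F_c$, so $f=g$ on $\Rbb$ by Proposition \ref{injective}.
Any element of $\Gamma^*(S)$ inducing $f$ must induce $f'$, so uniqueness also follows from Theorem \ref{IKL}.
\end{proof}

\section{The twice-punctured torus}\label{sec:torus}
This section only explains why a surface is excluded from Theorem \ref{rigidity}; nothing above depends on it.
Let $S$ be the twice-punctured torus.
Its hyperelliptic involution fixes every curve, so it acts trivially on $\Rbb$ by Proposition \ref{injective}.
Thus uniqueness fails.
Existence fails too, because Luo's exceptional automorphisms of $\CC(S)$ are realised on $\Rbb$.

\begin{proposition}
If $S$ is the twice-punctured torus, some homeomorphism of $\Rbb$ is not induced by any element of $\Gamma^*(S)$.
\end{proposition}

We use two results valid on any surface.
For a subsurface $W$ and a point $n$ of Teichm\"uller space, let $n_W$ be the projection of a shortest marking of $n$ to the curve complex of $W$.
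Let $d_W$ denote the distance between projections, and suppose that $q_m(n_i)\to x$.
\begin{enumerate}
\item[(a)] A curve $c$ is not in $e(x)$ if and only if its lengths on the $n_i$ are bounded away from $0$ and $d_W(m,n_i)$ is bounded, uniformly over the subsurfaces $W$ with $c\subset\partial W$.
Here the annulus about $c$ is included and pairs of pants are not.
This is the Length Bound Theorem of \cite{BCM}; see also \cite[\S2]{BBCM1}.
\item[(b)] An irrational minimal lamination $\lambda$ filling $W$ is in $e(x)$ if and only if $(n_i)_W$ converges to $\lambda$, viewed as a point of the Gromov boundary of the curve complex of $W$ \cite[Theorem 1.1]{BBCM2}.
\end{enumerate}

\begin{proof}
Let $S'$ be the quotient of $S$ by the hyperelliptic involution with the four branch points removed, a five-punctured sphere.
Lifting identifies $\teich(S')$ with $\teich(S)$, and $\CC(S')$ with $\CC(S)$ \cite[Lemma 2.1]{Lu}.
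On either surface, the proper subsurfaces occurring in (a) and (b) are the annulus about a curve $c$ and the unique component $W_c$ of the complement of $c$ which is not a pair of pants.
We check that (a) and (b) give the same conditions on the two surfaces; compare \cite{RS} for general orbifold covers.

Lifting changes extremal lengths by a factor of at most $2$.
By \cite{MaE}, a sequence of hyperbolic lengths is therefore bounded, or bounded away from $0$, on one surface exactly when it is so on the other.
Up to bounded error, $(n_i)_W$ is the projection of any curve of bounded length on $n_i$ which cuts $W$.
Such curves always exist for non-annular $W$, and they exist for the annulus about $c$ when the length of $c$ is bounded away from $0$.
So it is enough to compare projections of curves.

Curves in minimal position on $S'$ have preimages in minimal position on $S$.
Indeed, the involution cannot preserve an innermost bigon, since it would exchange its two sides, so such a bigon would project to a bigon.
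Hence intersection numbers change by a factor of at most $2$, and the curve complexes of the two surfaces $W_c$ are identified by a quasi-isometry.
A curve disjoint from an arc lifts to curves disjoint from the lifts of that arc, so this quasi-isometry commutes with projections up to bounded error.
Passing to Gromov boundaries, we also obtain a bijection between the irrational minimal laminations of $S'$ and of $S$.
For the annulus about $c$, the distance between curves $\alpha$ and $\beta$ crossing $c$ is, up to bounded error, the value $|k|$ for which the intersection number $i(\alpha,T_c^k\beta)$ is least, where $T_c$ is the Dehn twist.
The square of the twist on $S'$ lifts to $T_c$ or $T_c^4$ on $S$.
So these distances are bounded on one surface exactly when they are bounded on the other.

It follows that if a sequence in $\teich(S)=\teich(S')$ converges in both Bers compactifications, then its two limits have corresponding end invariants.
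Using this and Theorem \ref{ELT} in place of Lemma \ref{bounded}, the proof of Theorem \ref{basepoint} gives a homeomorphism between the reduced Bers boundaries of $S'$ and $S$ which respects $e$.
Now $\Gamma^*(S')$ is transitive on curves.
Transporting its action to $S$, we obtain a homeomorphism taking $\iota(c)$ to $\iota(d)$ with $c$ separating and $d$ non-separating.
No element of $\Gamma^*(S)$ does this.
\end{proof}

\end{document}
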